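\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cz}{Cz}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\nis}{\mathrm{Nis}}
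\newcommand{\rprod}{\sideset{}{'}\prod}

\begin{document}

\title{An elementary proof of the unstable Bloch--Ogus--Gabber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eglise and Pawar extended the Bloch--Ogus--Gabber theorem to cohomotopy theories with supports. We give a short, self-contained proof of their theorem and of the resulting comparison between Gersten and Cousin complexes. Gabber's presentation lemma is replaced by Noether normalization and the choice of one monic polynomial. The proof applies to semi-local schemes over every field, finite fields included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exactness of Gersten complexes on the local rings of a smooth variety goes back to Quillen \cite{Qui73} for $K$-theory, and to Bloch and Ogus \cite{BO74} for \'etale cohomology. Gabber \cite{Gab94} found an argument that needs no transfers. It was axiomatized in \cite{CHK97}, and its geometric part underlies Morel's study of $\A^1$-homotopy sheaves \cite{Mor12}.

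D\'eglise and Pawar \cite{DP24} carried this argument over to the unstable setting, where a complex ends with a group acting on a pointed set. Their extension of the Bloch--Ogus--Gabber theorem is \cite[Prop.~1.5, Cor.~1.6]{DP24}, proved in \S4.1 of that paper. The aim of this note is to prove it by elementary means. The terms used below are defined in Section~\ref{sec:formal}.

\begin{theorem}[Theorem~\ref{thm:main} in the main text]\label{thm:intro}
Let $k$ be any field. Let $\Pi_*$ be a cohomotopy theory with supports on $\Sm_k$, with values in a topos, which has the Gabber property. Then, for every essentially smooth semi-local $k$-scheme $X$ and every $q\geq0$, the Gersten complex
\[
*\to\Pi_q(X)\to\rprod_{x\in X^{(0)}}\Pi_q^x\to\rprod_{x\in X^{(1)}}\Pi_{q-1}^x\to\cdots\to\rprod_{x\in X^{(q-1)}}\Pi_1^x\Rightarrow\rprod_{x\in X^{(q)}}\Pi_0^x
\]
is exact. Thus the unstable coniveau spectral sequence of $X$ collapses on the column $0$.
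\end{theorem}

In \cite{DP24}, $X$ is required to be local when $k$ is finite. As a consequence of the theorem one gets:

\begin{corollary}\label{cor:main}
Assume in addition that $\Pi_*$ takes values in sets. Let $q\geq2$, and let $F$ be the Zariski sheaf on $\Sm_k$ associated with $\Pi_q$. Then $F$ is a Nisnevich sheaf. For every smooth $k$-scheme $X$ and $\tau=\zar,\nis$, the following hold.
\begin{enumerate}
\item One has $H^i_x(X_\tau,F)=0$ whenever $i\neq\codim x$ and $\min(i,\codim x)\leq q$. So $F$ is Cohen--Macaulay up to degree $q$, and is Cohen--Macaulay if $\dim X\leq q$.
\item For $0\leq p<q$, the $p$-th cohomology group $E_2^{p,q}(X)$ of the Gersten complex is isomorphic to $H^p(X_\tau,F)$, naturally for flat pullbacks.
\item There is a unique isomorphism, compatible with the augmentations by $F$, between the Gersten complex of sheaves on $X_\tau$ in degree $q$ and the naive truncation in degrees $\leq q$ of the Cousin complex of $F$. It is natural for flat pullbacks. In particular, $\Pi^x_{q-p}\simeq H^p_x(X_\tau,F)$ for $x\in X^{(p)}$ and $p\leq q$.
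\end{enumerate}
\end{corollary}

The difficulty of the theorem is geometric. Near a finite set of points, one has to move a closed subset $Z\subset X$ into an affine line, by a map to which excision applies. We know of two earlier ways to do this.

The first, followed in \cite{DP24}, is to quote Gabber's presentation lemma: \cite[\S3]{CHK97} over infinite fields and \cite{HK20} over finite fields. The proof in \cite{HK20} reduces to open subsets of $\A^d$, descends by induction to the plane, and concludes with a counting argument in the style of Poonen.

The second is due to Panin \cite{Pan17}, who already treats semi-local schemes over finite fields, for $\A^1$-invariant cohomology theories. It has been shortened by \v Cesnavi\v cius \cite[\S\S3, 4, 6]{Ces22} and by \v Cesnavi\v cius and Fedorov \cite[\S2]{CF23}. One fibers $X$ in curves, using a projective compactification and a Bertini theorem over finite fields. One then passes to a finite \'etale cover of the curve, on which $Z$ has few points of each degree. Finally one constructs a map from this cover to $\A^1$ which embeds $Z$.

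We follow the outline of the second method, and our Proposition~\ref{prop:geom} is a form of \cite[Th.~1.2]{Pan17}. The simplification rests on the remark that \emph{the cover need not be \'etale}. We take the cover defined by a monic polynomial $P(t)$, and use \emph{the root $t$ itself} as the map to $\A^1$. Over a finite field, it is enough to prescribe $P$ at finitely many points as
\[
(\text{a power of an irreducible polynomial in }t)+(\text{a uniformizer of the curve}).
\]
The powers make the degrees equal, so nothing has to be counted. The uniformizer makes $t$ \'etale, so no further map has to be constructed. Moreover, over a finite field, ordinary Noether normalization already provides the fibration. Over an infinite field both steps are linear algebra, with $P$ of degree one.

This use of $P$ (Lemma~\ref{lem:poly}) is, to our knowledge, new. The other ideas are known, and we reprove what we need of them. Noether normalization with exponents divisible by the characteristic appears in \cite[\S5]{Ach15} and \cite[\S2]{HK20}; see also \cite{Ked05}. The base change along the fibration and the splicing of localization sequences are Quillen's. Covers built by interpolating a polynomial come from \cite{Pan17,Ces22}. The generic projection, the use of Nakayama's lemma and the argument on $\PP^1$ are Gabber's, as presented in \cite[\S\S3, 4]{CHK97}. From \cite{DP24} we take the definitions and the form of the statements, but no result. Its applications to torsors and to \'etale homotopy types are not revisited.

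\section*{Plan of this work}

Section~\ref{sec:formal} defines the Gersten complex and reduces its exactness to the triviality of the maps that enlarge supports. Section~\ref{sec:geom} contains all the geometry, and can be read independently. Section~\ref{sec:res} proves the theorem and its corollary.

\section*{Notation}

We write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type. A $k$-scheme is \emph{essentially smooth} if it is noetherian and is a cofiltered limit of objects of $\Sm_k$ along affine flat (for instance \'etale) morphisms. The set of points of codimension $p$ is $X^{(p)}$. The local scheme at $x$ is $X_x$, and $X_x^h$ is its henselization.

A pointed map is \emph{trivial} if it factors through the base point $*$, and its \emph{kernel} is the preimage of $*$. A sequence is \emph{exact} if kernel and image agree at every term having both an incoming and an outgoing arrow. Topoi are Grothendieck topoi, so filtered colimits preserve exactness. In a topos, ``element'' means local section and ``onto'' means epimorphic.

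\section{Unstable Gersten complexes}\label{sec:formal}

\subsection{Cohomotopy theories with supports}

A \emph{pair} $(X,Z)$ consists of $X\in\Sm_k$ and a closed subset $Z$. A morphism $(Y,T)\to(X,Z)$ is a morphism $f\colon Y\to X$ such that $f^{-1}(Z)\subset T$. This covers both pullback and enlargement of supports. The following are the axioms we need from the Nisnevich-local theories of \cite[\S3.1, \S4.1]{DP24}.

\begin{definition}
A \emph{cohomotopy theory with supports} is a sequence $(\Pi_n)_{n\geq0}$ of contravariant functors from pairs to pointed objects of a topos. They take values in groups for $n=1$ and in abelian groups for $n\geq2$, and satisfy the following.
\begin{itemize}
\item \emph{Localization.} For closed subsets $Z\subset T$ of $X$, there is a natural exact sequence
\[
\cdots\to\Pi_n(X,Z)\to\Pi_n(X,T)\to\Pi_n(X-Z,T-Z)\xrightarrow{\partial}\Pi_{n-1}(X,Z)\to\cdots
\]
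ending with $\Pi_0(X-Z,T-Z)$. For $n\geq2$, $\partial$ is a homomorphism. For $n=1$, it is the orbit map of $*$ for a natural action on $\Pi_0(X,Z)$ over $\Pi_0(X,T)$. Such orbit maps are written $\Rightarrow$.
\item \emph{Excision.} If $e\colon W\to X$ is \'etale and $e^{-1}(Z)\to Z$ is an isomorphism of schemes, then $e^*\colon\Pi_n(X,Z)\to\Pi_n(W,e^{-1}(Z))$ is an isomorphism.
\item \emph{Additivity.} Restriction gives $\Pi_n(X,Z\sqcup T)\simeq\Pi_n(X-T,Z)\times\Pi_n(X-Z,T)$.
\end{itemize}
We put $\Pi_n(X)=\Pi_n(X,X)$, and extend $\Pi_*$ to essentially smooth schemes by filtered colimits.
\end{definition}

Localization with $Z=T=\varnothing$ shows that $\Pi_n(X,\varnothing)=*$.

\begin{definition}
Let $j\colon\A^1_V\to\PP^1_V$ be the inclusion, $\pi\colon\A^1_V\to V$ the projection, and $s_0$, $s_\infty$ the sections of $\PP^1_V$ at $0$ and $\infty$. The theory has the \emph{Gabber property} if $j^*=\pi^*s_\infty^*$ on $\Pi_n(\PP^1_V,\PP^1_T)$, for all $n$ and all pairs $(V,T)$ with $V$ affine.
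\end{definition}

Restricting to the zero section, one obtains the only consequence that we shall use:
\begin{equation}\label{eq:sections}
s_0^*=s_\infty^*\colon\Pi_n(\PP^1_V,\PP^1_T)\longrightarrow\Pi_n(V,T).
\end{equation}

\subsection{The coniveau filtration}

\begin{notation}\label{not:coniveau}
Let $X$ be essentially smooth. Let $Z'\subset Z$ range over the closed subsets with $\codim Z\geq p$ and $\codim Z'\geq p+1$, and put
\[
G^p_n(X)=\colim\Pi_n(X,Z),\qquad C^p_n(X)=\colim\Pi_n(X-Z',Z-Z').
\]
Both are contravariant for flat morphisms, and $G^0_n(X)=\Pi_n(X)$. Localization gives exact sequences
\begin{equation}\label{eq:les}
\cdots\to G^{p+1}_n\xrightarrow{\iota}G^p_n\xrightarrow{\lambda}C^p_n\xrightarrow{\partial}G^{p+1}_{n-1}\to\cdots\to C^p_0 .
\end{equation}
With the differential $\delta=\lambda\partial$, the \emph{Gersten complex in degree $q$} is
\begin{equation}\label{eq:gersten}
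*\to G^0_q\xrightarrow{\lambda}C^0_q\xrightarrow{\delta}C^1_{q-1}\to\cdots\to C^{q-1}_1\overset{\delta}{\Rightarrow}C^q_0 .
\end{equation}
By naturality, each $\delta$ is a colimit of boundary maps of localization sequences on open subsets of $X$. In particular the last one is the orbit map of an action. Up to the sign of $\delta$, the terms $C^p_{q-p}$ form the line $E_1^{*,q}$ of the unstable coniveau spectral sequence of \cite{DP24}.
\end{notation}

For $x\in X$, put $\Pi^x_n=\Pi_n(X_x,x)$. By excision, this is also $\Pi_n(X^h_x,x)$. Restriction to the local schemes gives
\begin{equation}\label{eq:product}
C^p_n(X)\simeq\rprod_{x\in X^{(p)}}\Pi^x_n ,
\end{equation}
where the restricted product is the filtered colimit of the finite subproducts. Indeed, fix $Z$, and let $x_1,\dots,x_r$ be its points of codimension $p$ in $X$. For large $Z'$, the set $Z-Z'$ is a disjoint union of irreducible pieces with generic points $x_i$. By additivity and excision, the colimit over $Z'$ is $\prod_i\Pi_n^{x_i}$. Enlarging $Z$ adds components equal to $*$, whence \eqref{eq:product}.

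\subsection{The degeneracy criterion}

The next lemma holds for any family of exact sequences of the shape \eqref{eq:les}. It takes the place of the criterion of \cite[\S2.4]{DP24}.

\begin{lemma}\label{lem:splice}
If $\iota\colon G^{p+1}_n\to G^p_n$ is trivial whenever $p+n\in\{q-1,q\}$, then \eqref{eq:gersten} is exact. Conversely, if \eqref{eq:gersten} is exact for all $q$, then all the maps $\iota$ are trivial.
\end{lemma}

\begin{proof}
By \eqref{eq:les}, the following are equivalent: $\iota\colon G^{p+1}_n\to G^p_n$ is trivial; $\lambda$ has trivial kernel on $G^p_n$; $\partial\colon C^p_{n+1}\to G^{p+1}_n$ is onto. Under the hypothesis, \eqref{eq:gersten} is therefore exact at $G^0_q$. At $C^p_{q-p}$, for $p<q$, one has
\[
\Ker\delta=\Ker\partial=\lambda(G^p_{q-p}),
\]
and for $p\geq1$ this equals $\lambda\partial(C^{p-1}_{q-p+1})=\im\delta$.

For the converse we show, by induction on $p$, that $\lambda$ has trivial kernel on every $G^p_n$. For $p=0$ this is assumed. For $p\geq1$, by induction, an element of the kernel can be written $\partial c$. Then $\delta c=*$, so $c\in\im\lambda$ by exactness, and $\partial c=*$.
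\end{proof}

Following \cite{DP24}, one says that the spectral sequence \emph{collapses on the column $0$} when these conditions hold for all $q$.

\section{Moving a closed subset into the affine line}\label{sec:geom}

In this section $X$ is a smooth affine $k$-scheme of pure dimension $d\geq1$, $Z\subset X$ is a closed subscheme of dimension $<d$, and $S\subset Z$ is a finite set of closed points.

\subsection{Noether normalization}

\begin{lemma}\label{lem:noether}
After replacing $X$ by an affine open neighborhood of $S$, there is a morphism $\psi\colon X\to\A^{d-1}$ which is finite on $Z$ and smooth at each point of the finite set $\Sigma=Z\cap\psi^{-1}(\psi(S))$.
\end{lemma}

\begin{proof}
\emph{Case 1: $k$ is finite.} Choose functions $x_1,\dots,x_d$ which are local parameters at every point of $S$. As $k$ is perfect, we may shrink $X$ so that $dx_1,\dots,dx_d$ is a basis of $\Omega^1_X$. Complete these functions to generators $x_1,\dots,x_n$ of the algebra $\cO(X)$. By descending induction on $m=n,\dots,d-1$, we find $y_1,\dots,y_m\in\cO(X)$ such that $dy_i=dx_i$ and $\cO(Z)$ is finite over $k[y_1,\dots,y_m]$.

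For $m=n$, take $y_i=x_i$. Suppose that the $y_i$ are given, with $m\geq d$. Since $\dim Z<m$, they satisfy a nonzero polynomial relation $R=0$ on $Z$. Choose a multiple $b>\deg R$ of the characteristic, and put $y'_i=y_i-y_m^{b^i}$ for $i<m$. Then $dy'_i=dy_i$. Written in terms of $y'_1,\dots,y'_{m-1},y_m$, the monomials of $R$ have distinct degrees in $y_m$, by uniqueness of expansions in base $b$. So the leading coefficient of $R$ in $y_m$ lies in $k^\times$, and $\cO(Z)$ is finite over $k[y'_1,\dots,y'_{m-1}]$.

For $m=d-1$, the map $\psi=(y_1,\dots,y_{d-1})$ is finite on $Z$ and smooth everywhere.

\emph{Case 2: $k$ is infinite.} Embed $X$ as a closed subscheme of $\A^n$, and let $M$ be the space of linear maps $\psi\colon\A^n\to\A^{d-1}$. Since $M(k)$ is dense, it suffices to show over $\bar k$ that the bad maps form a set of dimension $<\dim M$.

The map $\psi$ is finite on $Z$ if its kernel contains no point at infinity of $Z$. These points form a set of dimension $\leq d-2$, and each imposes $d-1$ conditions. So finiteness holds for general $\psi$.

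Fix $s\in S(\bar k)$. A general $\psi$ is onto on $T_sX$. For $x\in Z(\bar k)$ distinct from $s$, the condition $\psi(x-s)=0$ defines a linear subspace of codimension $d-1$ in $M$. A general member of this subspace is onto on $T_xX$, since the image of $T_xX$ in $\bar k^n/\bar k(x-s)$ has dimension $\geq d-1$. Hence the maps with $\psi(x)=\psi(s)$ that are not smooth at $x$ have codimension $\geq d$ in $M$. As $\dim Z\leq d-1$, their union over all $x$ has codimension $\geq1$.
\end{proof}

\subsection{A monic polynomial}

\begin{notation}
Fix $\psi$ as above, and put
\[
B=\{(x,u)\in X\times X\mid\psi(x)=\psi(u)\},\qquad Y=\{(x,u)\in B\mid x\in Z\}.
\]
We regard these affine schemes as $X$-schemes through $u$. Then $Y$ is finite over $X$. For $s\in S$, the fiber $B_s$ is a smooth curve over $\kappa(s)$ near the finite subscheme $Y_s$, which contains the rational point $(s,s)$.
\end{notation}

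\begin{lemma}\label{lem:poly}
There is a monic polynomial $P(x,u,t)\in\cO(B)[t]$ with $P(u,u,0)=0$ such that, for every $s\in S$, the projection
\[
t\colon\{P=0\}\cap(B_s\times\A^1)\longrightarrow\A^1_{\kappa(s)}
\]
is unramified at the points above $Y_s$, and injective on the geometric points above $Y_s$.
\end{lemma}

\begin{proof}
\emph{Case 1: $k$ is finite.} Let $s\in S$ and $K=\kappa(s)$. Let $c_0=(s,s),c_1,\dots,c_r$ be the points of $Y_s$, with residue fields $K_i$. The completed local ring of $B_s$ at $c_i$ is a $K$-algebra of the form $K_i[[z_i]]$.

Let $m$ be a common multiple of the degrees $[K_i:K]$. Put $\theta_0=0$, and for $i\geq1$ choose $\theta_i\in\bar K$ of degree $(i+1)m$ over $K$. The $\theta_i$ are pairwise non-conjugate, and we may embed $K_i$ in $K(\theta_i)$ over $K$. Let $h_i\in K_i[t]$ be the minimal polynomial of $\theta_i$ over $K_i$.

Let $N$ be a common multiple of the degrees of the $h_i$, for all $i$ and all $s$. By the Chinese remainder theorem, there is a monic $P\in\cO(B)[t]$ of degree $N$ such that, on each $B_s$ and at each $c_i$,
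\[
P\equiv h_i(t)^{N/\deg h_i}+z_i\pmod{z_i^2}.
\]
Since $h_0=t$, the function $u\mapsto P(u,u,0)$ vanishes on $S$. Subtracting it from $P$ changes nothing on the $B_s$, and gives $P(u,u,0)=0$.

Above $c_i$, the locus $\{P=0\}$ has a single point, with residue field $K_i[t]/(h_i)=K(\theta_i)$. The projection maps this point isomorphically to the closed point of $\A^1_K$ defined by $\theta_i$. These closed points are distinct, which proves injectivity. The projection is unramified at these points because $\partial P/\partial z_i=1$ there.

\emph{Case 2: $k$ is infinite.} Embed $X$ in $\A^n$. Choose a linear form $a$ over $k$ which separates the points of $\Sigma(\bar k)$, and is nonzero on the line $\Ker(d\psi_x)\subset T_xX$ at each of them. This only requires avoiding finitely many hyperplanes. Take $P=t-a(x)+a(u)$.
\end{proof}

\begin{proposition}\label{prop:geom}
There are an affine open neighborhood $V$ of $S$, a closed subscheme $D\subset\A^1_V$, and morphisms
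\[
\rho\colon W\to X,\qquad e\colon W\to\A^1_V,\qquad\sigma\colon V\to W,
\]
with the following properties.
\begin{enumerate}
\item $D$ is finite over $V$, and $\dim D\leq\dim Z+1$.
\item $e$ is \'etale, and $\rho^{-1}(Z)=e^{-1}(D)$ maps isomorphically onto $D$.
\item $\rho\sigma$ is the inclusion of $V$, and $e\sigma$ is the zero section.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\psi$ and $P$ from the two lemmas, and put
\[
W_0=\{(x,u,t)\in B\times\A^1\mid P(x,u,t)=0\},\qquad\rho=x,\qquad e=(u,t),\qquad\sigma(u)=(u,u,0).
\]
The identities in (3) hold. Since $P$ is monic, $Z'=\rho^{-1}(Z)$ is finite over $Y$, hence over $X$. It remains to shrink $W_0$ and the base.

The scheme $W_0$ is defined by $d$ equations in $X\times\A^1_X$, which is smooth of relative dimension $d$ over $\A^1_X$. By the Jacobian criterion, $e$ is \'etale wherever it is unramified. So Lemma~\ref{lem:poly} shows that, over each $s\in S$, the map $e$ is \'etale along $Z'_s$ and embeds $Z'_s$ in $\A^1_{\kappa(s)}$.

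As $Z'$ is finite over $X$, both properties persist over an open neighborhood $V$ of $S$. For the first, the points of $Z'$ where $e$ is not \'etale have closed image in $X$. For the second, apply Nakayama's lemma to the cokernel of $\cO(X)[t]\to\cO(Z')$. We may also assume that $\psi$ is smooth on $V$. Then $Y_V$ is smooth of relative dimension one over $Z$, so $D=e(Z'_V)$ satisfies (1).

Let $W_1\subset W_0$ be the \'etale locus of $e$ over $V$. The subscheme $Z'_V$ is a section of the \'etale morphism $W_1\cap e^{-1}(D)\to D$, so it is open in $W_1\cap e^{-1}(D)$. Removing its closed complement from $W_1$, we get an open subscheme $W$ satisfying (2).

Finally, $\sigma(S)\subset Z'_V\subset W$, because $S\subset Z$. Replace $V$ by an affine neighborhood of $S$ contained in $\sigma^{-1}(W)$, and restrict $W$ and $D$ to it.
\end{proof}

\section{Unstable Gersten resolutions}\label{sec:res}

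From now on, $\Pi_*$ is a cohomotopy theory with supports on $\Sm_k$ which has the Gabber property.

\subsection{The Bloch--Ogus--Gabber theorem}

\begin{lemma}[Effaceability]\label{lem:efface}
Let $X\in\Sm_k$ be affine, $S\subset X$ a finite set, and $Z\subset X$ a closed subset of codimension $\geq p+1$, where $p\geq0$. There are an open neighborhood $V$ of $S$ and a closed subset $T\supset Z\cap V$ of codimension $\geq p$ in $V$, such that $\Pi_n(X,Z)\to\Pi_n(V,T)$ is trivial for all $n$.
\end{lemma}

\begin{proof}
By additivity and excision we may assume that $X$ is connected, and clearly also that $Z\neq\varnothing$. Replace each point of $S$ by a closed specialization, and add these points to $Z$. This does not change $\dim Z$.

Apply Proposition~\ref{prop:geom}, and let $T$ be the image of $D$ in $V$. By (1), it is closed of codimension $\geq p$. It contains $s_0^{-1}(D)=Z\cap V$. Being finite over $V$, the scheme $D$ is closed in $\PP^1_V$. With $Z'=\rho^{-1}(Z)$, excision gives
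\[
\Pi_n(X,Z)\xrightarrow{\ \rho^*\ }\Pi_n(W,Z')\xleftarrow[\ \sim\ ]{e^*}\Pi_n(\PP^1_V,D).
\]
The map in the statement is $\rho^*$ followed by $\sigma^*\colon\Pi_n(W,Z')\to\Pi_n(V,T)$. So it suffices to show that
\[
\sigma^*e^*=s_0^*\colon\Pi_n(\PP^1_V,D)\longrightarrow\Pi_n(V,T)
\]
is trivial. Since $D\subset\PP^1_T$, this map equals $s_\infty^*$ by \eqref{eq:sections}. Since $D$ misses the section at infinity, $s_\infty^*$ factors through $\Pi_n(V,\varnothing)=*$.
\end{proof}

\begin{notation}
The complex \eqref{eq:gersten} is continued on the right as follows. Put $\Pi_n(X^{\leq q})=\colim\Pi_n(X-Z')$, over the closed subsets $Z'$ of codimension $>q$. Forgetting supports gives a map
\[
\gamma\colon C^q_0(X)\to\Pi_0(X^{\leq q}).
\]
Let $\epsilon$ be its composite with the quotient map that collapses the image of $\Pi_0(X^{\leq q+1})$ to the base point.
\end{notation}

\begin{theorem}\label{thm:main}
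Let $X$ be an essentially smooth semi-local $k$-scheme. Then all the maps $\iota\colon G^{p+1}_n(X)\to G^p_n(X)$ are trivial, and \eqref{eq:gersten} is exact for every $q\geq0$.

For $q\geq1$, the image of the last differential $C^{q-1}_1(X)\Rightarrow C^q_0(X)$ is $\Ker\gamma$. It is also $\Ker\epsilon$ if $q\geq\dim X-1$, and it is the whole of $C^q_0(X)$ if $q\geq\dim X$.
\end{theorem}

\begin{proof}
Write $X=\lim X_i$, with $X_i$ smooth affine and flat transition maps. A prime ideal of $\cO(X)$ is finitely generated, so for large $i$ it is generated by its contraction to $\cO(X_i)$. By flatness, the two ideals then have the same height. Hence $G^{p+1}_n(X)$ is the union of the images of the $\Pi_n(X_i,Z_i)$ with $\codim Z_i\geq p+1$.

Apply Lemma~\ref{lem:efface} to $(X_i,Z_i)$ and to the images of the closed points of $X$. The morphism $X\to X_i$ factors through the resulting open set $V$, and the preimage of $T$ has codimension $\geq p$. So $\iota$ is trivial on the image of $\Pi_n(X_i,Z_i)$, and therefore trivial. Lemma~\ref{lem:splice} now gives the exactness.

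Let $q\geq1$. As $\partial$ is onto, the image of the last differential is $\lambda(G^q_0)$. It lies in $\Ker\gamma$, because $\gamma\lambda$ factors through the trivial map $G^q_0\to G^0_0$. Conversely, by localization, $\Ker\gamma$ is the union of the images of the boundary maps $\Pi_1(X-Z)\to\Pi_0(X-Z',Z-Z')$, for $Z'\subset Z$ as in Notation~\ref{not:coniveau} with $p=q$. By naturality these factor through $\Pi_0(X,Z)$. Thus $\Ker\gamma=\lambda(G^q_0)$.

If $q\geq\dim X-1$, then $\Pi_0(X^{\leq q+1})=\Pi_0(X)$. Let $c\in\Ker\epsilon$, so that $\gamma(c)$ is the restriction of some $\alpha\in\Pi_0(X)$. As $q\geq1$, the element $\alpha$ is generically trivial, so $\alpha=*$ by exactness in degree $0$. Hence $c\in\Ker\gamma$. Finally, if $q\geq\dim X$, then $Z'$ is always empty and $\lambda\colon G^q_0\to C^q_0$ is an isomorphism.
\end{proof}

Together with \eqref{eq:product}, this proves Theorem~\ref{thm:intro}.

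\begin{remark}
In \cite[Prop.~4.6]{DP24}, the ranges for the last two assertions are printed as $q=\dim X+1$ and $q\leq\dim X$. The first is contained in ours, and the second should read $q\geq\dim X$. For example, take $\Pi_n(X,Z)=H^{1-n}_Z(X_\nis,\mathbf K_2)$, with $q=1$ and $X$ local of dimension $2$. The last differential is then the tame symbol, whose cokernel is $\mathbb Z$.
\end{remark}

\subsection{Comparison with Cousin complexes}

\begin{notation}
Assume that $\Pi_*$ takes values in sets, and fix $q\geq2$. Put $\cK^p=C^p_{q-p}$ for $0\leq p\leq q$, and $M_x=\Pi^x_{q-p}$ for a point $x$ of codimension $p\leq q$. Thus $M_x=\cK^p(X_x)$. For $p=0$ this is $\Pi_q(X_x)$. For $1\leq p\leq q$, Theorem~\ref{thm:main} applied to the $p$-dimensional scheme $X_x$ shows that
\begin{equation}\label{eq:onto}
\delta\colon\cK^{p-1}(X_x)\longrightarrow M_x\quad\text{is onto.}
\end{equation}

For an abelian sheaf $F$ on $X_\tau$, let $H^i_x(X_\tau,F)$ be the cohomology of $X_x$ (for $\tau=\zar$) or $X_x^h$ (for $\tau=\nis$) with support in the closed point. The \emph{Cousin complex} $\Cz^*(F)$ is the line $E_1^{*,0}$ of the usual coniveau spectral sequence of $F$, viewed as a complex of sheaves \cite[IV]{Har66}. Its terms are $V\mapsto\bigoplus_{x\in V^{(p)}}H^p_x(V_\tau,F)$.
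\end{notation}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $X$ be essentially smooth for the moment.

\emph{Step 1: $\cK^*$ is a complex of abelian groups.} Let $p=\codim x$. For $p\leq q-2$, the group $M_x$ is abelian by definition. For $p=q-1$, it is a quotient of an abelian group by \eqref{eq:onto}. For $p=q$, the abelian group $\cK^{q-1}(X_x)$ acts transitively on $M_x$, again by \eqref{eq:onto}. So $M_x$ has a unique abelian group structure making \eqref{eq:onto} a homomorphism.

Thus $\cK^p(X)=\bigoplus_{x\in X^{(p)}}M_x$. The $x$-component of the last differential factors through \eqref{eq:onto}, so this differential is a homomorphism. The components of flat pullbacks are homomorphisms as well, by the naturality and surjectivity of \eqref{eq:onto}.

\emph{Step 2: the $\cK^p$ are acyclic sheaves.} Let $V$ be \'etale over $X$, and $x\in X^{(p)}$. For $y\in V$ above $x$, the group $M_y$ can be computed on $V^h_y$. This is the finite \'etale $X^h_x$-scheme with residue field $\kappa(y)$. Hence $\bigoplus_{y\mapsto x}M_y$ depends functorially on the fiber $V\times_Xx$ alone, and defines a $\tau$-sheaf $\mathcal M_x$ on the point $x$. With $i_x\colon x\to X$ the canonical map, we get
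\[
\cK^p=\bigoplus_{x\in X^{(p)}}i_{x*}\mathcal M_x\qquad\text{on }X_\tau .
\]
Fields have no higher Zariski or Nisnevich cohomology, and on noetherian schemes cohomology commutes with direct sums. So $\cK^p$ is a sheaf with no higher cohomology on any $V$. Its restriction maps to open subsets are onto, so it has no higher cohomology with closed supports either. Consequently,
\begin{equation}\label{eq:local}
H^i_x(X_\tau,\cK^*)=\begin{cases}M_x&\text{if }i=\codim x\leq q,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: cohomology.} The stalks of $\cK^*$ are the Gersten complexes of local, or henselian local, essentially smooth schemes. By Theorem~\ref{thm:main}, the complex $\cK^*$ is exact in degrees $0<p<q$, and $\Ker(\cK^0\to\cK^1)$ is the $\tau$-sheaf associated with $\Pi_q$. This kernel does not depend on $\tau$. So it is $F$, and $F$ is a Nisnevich sheaf. We obtain a distinguished triangle on $X_\tau$
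\[
F\longrightarrow\cK^*\longrightarrow Q[-q],\qquad Q=\operatorname{Coker}(\cK^{q-1}\to\cK^q).
\]
For $p<q$, it gives $H^p(X_\tau,F)\simeq H^p(\cK^*(X))=E_2^{p,q}(X)$. The map $F\to\cK^*$ is natural for flat pullbacks, so this proves (2).

The triangle also shows that $H^i_x(X_\tau,F)\to H^i_x(X_\tau,\cK^*)$ is injective for $i\leq q$. If $\codim x\leq q$, this map is bijective for all $i$, since \eqref{eq:onto} shows that $Q$ vanishes on schemes of dimension $\leq q$. With \eqref{eq:local}, this proves (1).

\emph{Step 4: the Cousin complex.} The map $F\to\cK^*$ induces a morphism of the usual coniveau spectral sequences, natural for flat pullbacks. By Step 2, the spectral sequence of $\cK^*$ is computed by filtering its sections by the codimension of their support. This is the naive filtration, so the line $E_1^{*,0}$ is $\cK^*$ itself. We get a natural morphism of augmented complexes $\Cz^*(F)\to\cK^*$. By Step 3, it is an isomorphism in degrees $\leq q$.

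For uniqueness, let $\varphi$ be an automorphism of $\cK^*$ which is the identity on $F$. A section of $\cK^p$ over $V$ is determined by its germs in the Zariski stalks $M_x$, for $x\in V^{(p)}$. For $p=0$, these are stalks of $F$, so $\varphi$ fixes them. For $p\geq1$, it fixes them by induction and \eqref{eq:onto}. Hence $\varphi$ is the identity, which proves (3).
\end{proof}

\begin{thebibliography}{CHK97}

\bibitem[Ach15]{Ach15} P.~Achinger, \emph{$K(\pi,1)$-neighborhoods and comparison theorems}, Compositio Math. \textbf{151} (2015), 1945--1964.

\bibitem[BO74]{BO74} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[\v Ces22]{Ces22} K.~\v Cesnavi\v cius, \emph{Grothendieck--Serre in the quasi-split unramified case}, Forum Math. Pi \textbf{10} (2022), e9.

\bibitem[\v CF23]{CF23} K.~\v Cesnavi\v cius and R.~Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, arXiv:2311.08660.

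\bibitem[CHK97]{CHK97} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Algebraic $K$-theory (Toronto, 1996), Fields Inst. Commun. \textbf{16}, Amer. Math. Soc., 1997, 31--94.

\bibitem[DP24]{DP24} F.~D\'eglise and R.~Pawar, \emph{Spectral sequences in unstable higher homotopy theory and applications to the coniveau filtration}, arXiv:2411.10111.

\bibitem[Gab94]{Gab94} O.~Gabber, \emph{Gersten's conjecture for some complexes of vanishing cycles}, Manuscripta Math. \textbf{85} (1994), 323--343.

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[HK20]{HK20} A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. \textbf{759} (2020), 265--289.

\bibitem[Ked05]{Ked05} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

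\bibitem[Mor12]{Mor12} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem[Pan17]{Pan17} I.~Panin, \emph{Nice triples and a moving lemma for motivic spaces}, arXiv:1707.01755.

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\end{thebibliography}

\end{document}
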